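# Three Phases and a Tricritical Point of a Non-Perturbatively Corrected Born-Infeld Black Hole in a Cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Born-Infeld black hole in a spherical cavity with the corrected entropy $S=S_0+e^{-S_0}$, for all values of the coupling, charge and cavity radius. Without the correction, we prove that there are at most two stable black hole branches. With it there are at most three, and we give the exact condition for all three to occur. The third phase produces triple points. It also produces exactly one tricritical point, where the three phases become identical and the specific heat diverges as $|T-T_t|^{-4/5}$. We then determine how five information metrics behave at the critical points. The Weinhold and Ruppeiner curvatures stay finite, while the Quevedo and HPEM curvatures diverge as the square of the specific heat.

## 1 Introduction

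A large black hole carries an entropy $S_0$ fixed by its horizon area, and quantum effects should change this relation for small horizons. Exponentially small corrections arise in string theory [1]. A counting of horizon states led Chatterjee and Ghosh [2] to the form $S=S_0+e^{-S_0}$. It is natural to ask whether such a term only shifts thermodynamic quantities, or whether it can create new phases.

This question needs a well defined canonical ensemble, which a cavity provides [3]. A Reissner-Nordström black hole in a cavity has a small and a large phase, and a van der Waals critical point [4]. The Born-Infeld case was studied numerically by Wang, Wu and Yang [5]. They found up to four branches, at most two of them stable, and no reentrant transition. Their "tricritical point" is a meeting of three first-order lines, and one of its phases is a naked singularity.

Pourhassan, Dehghani, Faizal and Dey [6] added the exponential correction to this system. They plotted the specific heat and five thermodynamic curvatures for sample parameters. They combined the corrected entropy with the uncorrected Hawking temperature, and found that the first law then holds only at a special radius. The temperature was also left uncorrected in [7]. Recent studies of other black holes instead derive it from the first law [8, 9], and we adopt that prescription.

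In this paper we analyze the model of [6] on its whole parameter space. We show that the correction creates a third stable phase, and that it cannot create a fourth. Three or more black hole phases are known in theories with a cosmological constant together with rotation, higher curvature terms or many electromagnetic couplings [10, 11, 12]. Here they arise in four-dimensional Einstein-Born-Infeld theory from an entropy correction with no free parameter. To our knowledge, neither this phase structure nor the bounds below have been obtained before. All arguments are analytic, and the arithmetic was done by hand.

## 2 Born-Infeld Black Hole in a Cavity

We set $16\pi G=\hbar=k_B=1$ and take the Lagrangian $R+a^{-1}\big(1-\sqrt{1+aF_{\mu\nu}F^{\mu\nu}/2}\big)$ with $a>0$. The solution of charge $Q>0$ is [5]

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_2^2,\qquad f(r)=\frac1r\int_{r_+}^r(1-\rho)\,dr',\qquad \rho(r)=\frac{\sqrt{r^4+aQ^2}-r^2}{2a}.$$

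Its mass and Hawking temperature are

$$M(r_+)=8\pi\Big(r_++\int_{r_+}^\infty\rho\,dr\Big),\qquad T_H=\frac{1-\rho(r_+)}{4\pi r_+}.$$

The function $\rho$ decreases from $Q/(2\sqrt a)$ to zero. Black holes in a cavity of radius $r_B$ have $\rho(r_+)<1$ and $r_+<r_B$. The lower end of this range is an extremal black hole if $Q^2>4a$, and the horizonless state $r_+=0$ otherwise.

Write $M_B=M(r_B)$ and $W=M_B-M$, so that $f(r_B)=W/(8\pi r_B)$. The energy in the cavity is [3, 5]

$$E=16\pi r_B\big(1-\sqrt{f(r_B)}\big)=16\pi r_B-\sqrt{32\pi r_BW}.$$

Let the entropy $S$ be any smooth function of $r_+$ with positive derivative. The saddle points of $Z=\int dE\,e^{S-E/T}$ are the stationary points of $\mathcal F=E-TS$. They satisfy

$$T=E_S=\frac{M_S}{\sqrt{f(r_B)}},\qquad C=\frac{T}{E_{SS}},$$

where subscripts $S$ and $Q$ denote partial derivatives and $C$ is the specific heat at fixed charge. The first law then holds identically.

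A *branch* is a maximal interval on which $T(S)$ is monotonic. It is *stable* if $T$ increases along it. A zero of $E_{SS}$ of order two is a *critical point*. A zero of order four with $E^{(6)}>0$ is a *tricritical point*, in the sense used for fluid mixtures [13].

Two further differentiations give

$$E_{SS}=\sqrt{2\pi r_B}\;W^{-3/2}\,\Xi,\qquad \Xi=2WM_{SS}+M_S^2,\qquad \Xi_S=2W\,M_{SSS}.\tag{1}$$

The sign of $\Xi_S$ is therefore independent of the cavity radius. Define

$$\Lambda=M-\frac{M_S^2}{2M_{SS}}\quad\text{if }M_{SS}<0,\qquad \Lambda=+\infty\quad\text{otherwise}.$$

Then $\Xi$ has the sign of $\Lambda-M_B$, and Rolle's theorem gives the following.

**Lemma 1.** *If $M_{SSS}$ has $n$ distinct zeros, there are at most $n+2$ branches. Moreover, $E_{SS}$ has a zero of order $k\ge2$ exactly where $M_{SSS}$ has a zero of order $k-1$ and $M_B=\Lambda$.*

## 3 Quantum Correction

As in [2, 6], we keep the classical geometry and take

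$$S=s+e^{-s},\qquad s=S_0=16\pi^2r_+^2 .$$

We trade $(a,Q)$ for two other positive parameters,

$$\zeta=\frac{Q}{2\sqrt a},\qquad \sigma=16\pi^2Q\sqrt a,$$

and introduce

$$\tau=\frac{s}{\sqrt{s^2+\sigma^2}},\qquad D=1-e^{-s},\qquad b=\frac{s}{e^s-1},\qquad \theta=s\frac{d}{ds}.$$

At the horizon $\rho=\zeta\sqrt{(1-\tau)/(1+\tau)}$. At fixed $\zeta$ and $\sigma$,

$$\theta\rho=-\tau\rho,\qquad\theta\tau=\tau(1-\tau^2),\qquad\theta D=bD,\qquad\theta b=b(1-s-b).$$

Since $\partial_S=(sD)^{-1}\theta$, we obtain

$$M_S=\frac{1-\rho}{s^{1/2}D},\qquad M_{SS}=\frac{\tau\rho-(\frac12+b)(1-\rho)}{s^{3/2}D^2},\qquad M_{SSS}=\frac{N\,(1-\zeta G)}{2s^{5/2}D^3},\tag{2}$$

where

$$N=\tfrac32+(2s+3)b+6b^2,\qquad G=\sqrt{\frac{1-\tau}{1+\tau}}\left[1+\frac{2\tau(1+3b+\tau+\tau^2)}{N}\right].\tag{3}$$

The function $G$ tends to $1$ as $s\to0$ and to $0$ as $s\to\infty$. The bracket in (3) exceeds one, so every solution of $\zeta G=1$ has $\rho<1$ and describes a black hole.

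One more differentiation gives

$$\theta G=\frac{2\tau^2(1+\tau)}{N^2}\sqrt{\frac{1-\tau}{1+\tau}}\;J,\qquad J=v\,n_0+n_1-yN,\qquad v=\frac1{\tau+\tau^2},\quad y=3\tau^2.\tag{4}$$

Here $n_1=(1-3b)N-\theta N$ and $2n_0=N(\theta A+A-N)-A\,\theta N$, with $A=2+6b$. Explicitly,

$$n_1=\tfrac32+(2s^2+s-\tfrac92)b+(8s-12)b^2-6b^3,$$

$$n_0=\tfrac38+(2s^2-\tfrac{13}2s+\tfrac92)b-(2s^2-8s+12)b^2+(6s-6)b^3 .$$

The uncorrected system is recovered by setting $D=1$ and $b=0$. Then $J=\frac38v+\frac32(1-y)$ has negative derivative and one simple zero. So $M_{SSS}$ has at most two zeros, counted with multiplicity, and Lemma 1 proves the branch count seen numerically in [5].

**Theorem 1.** *For $S=S_0$ there are at most four branches, at most two of them stable, and there is no tricritical point. The states with $E_{SS}=E_{SSS}=0$ are given by*

$$\frac{Q}{2\sqrt a}=\frac{3}{3+4\tau+4\tau^2+4\tau^3}\sqrt{\frac{1+\tau}{1-\tau}},\qquad M_B=\Lambda .$$

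As a check, the limit $a\to0$ gives $r_+^2=5Q^2/4$ and $Q/(2r_B)=\sqrt5-2$, the known Reissner-Nordström critical point [4].

With the correction, $J$ is negative at small $s$ instead of positive. Its zeros are described by the following lemma, which is proved in the Appendix.

**Lemma 2.** *There is a number $\sigma_t>0$ with these properties.*

- *If $\sigma<\sigma_t$, then $J<0$ for all $s>0$.*
- *If $\sigma=\sigma_t$, then $J<0$ except at one zero $s_t\in(3,4)$, which has order exactly two.*
- *If $\sigma>\sigma_t$, then $J$ has exactly two zeros. Both are simple, and $J>0$ between them.*

*In addition, $\partial_\sigma J>0$ for $s\geq2$.*

## 4 Corrected Thermodynamics

We can now state the main result.

**Theorem 2.** *Let $S=S_0+e^{-S_0}$.*

*(a) For all $a,Q,r_B$ there are at most five branches, and at most three are stable. As $T$ rises, the global minimum of $\mathcal F$ never moves to lower entropy, and it jumps at most twice.*

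*(b) There are three stable branches if and only if $\zeta G=1$ has three simple roots $s_1<s_2<s_3$ and*

$$\max\{\Lambda(s_1),\Lambda(s_3)\}<M_B<\Lambda(s_2).$$

*This requires $Q^2>4a$ and $\sigma>\sigma_t$.*

*(c) There is exactly one tricritical point in the space of $(a,Q,r_B,T)$. It has $3<S_0<4$, and it is the unique global minimum of $\mathcal F$ at those parameters. No zero of $E_{SS}$ has order greater than four.*

*(d) Every neighborhood of this point contains a two-parameter family of triple points, at which three distinct black holes are global minima of $\mathcal F$. All the bounds in (a) are attained.*

**Proof of (a).** By Lemma 2 and (4), $1-\zeta G$ has at most three zeros, counted with multiplicity. By Lemma 1 there are at most five branches. They alternate in stability, so at most three are stable.

If $S$ and $S'$ minimize $\mathcal F$ at $T$ and $T'$, adding the two minimality conditions gives $(T'-T)(S'-S)\ge0$. This excludes reentrant transitions. Each jump skips a whole interval on which $E_{SS}<0$, and different jumps skip different intervals. Since $\Xi$ has at most four zeros and is positive at the wall, there are at most two such intervals.

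**Proof of (b).** Three stable branches require the sign pattern $+,-,+,-,+$ for $\Xi$. By (1), $1-\zeta G$ must then change sign three times. For $\sigma\le\sigma_t$ this is impossible, because $G$ is monotonic. For $\zeta\le1$ it is also impossible, because the first monotonic piece of $G$ descends from $1$ and contains no root.

Suppose now that there are three simple roots. Then $\zeta>1$, and (2) gives $M_{SS}>0$ at extremality. So $\Xi$ is positive at both ends of its range. Its only extrema are minima at $s_1,s_3$ and a maximum at $s_2$, whenever these lie inside the cavity. The pattern occurs exactly when both minima are negative and the maximum is positive, which is the stated inequality. The inequality also places $s_3$ inside the cavity, since $M<\Lambda$.

**Proof of (c).** A zero of $E_{SS}$ of order $k\geq4$ requires a zero of $J$ of order $k-2$. Lemma 2 then forces $k=4$, $\sigma=\sigma_t$ and $s=s_t$. The equations $\zeta=1/G(s_t)$, $M_B=\Lambda(s_t)$ and $T=E_S$ fix the other parameters in turn. This proves uniqueness.

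For existence, note that $G$ is strictly decreasing when $\sigma=\sigma_t$. Hence $\zeta_t=1/G(s_t)>1$, and $M_{SSS}$ is negative before $s_t$ and positive after it. So $M_{SS}$ increases on $(s_t,\infty)$ to its limit $0$, and therefore $M_{SS}(s_t)<0$. It follows that $\Lambda(s_t)$ is finite and exceeds $M(s_t)$. Since $M(r)$ increases to infinity, the equation $M_B=\Lambda(s_t)$ has one solution $r_B>r_+$.

For this cavity, (1) shows that $\Xi$ has a fourth-order zero at $s_t$ and is positive everywhere else. Thus $E^{(6)}>0$ at $s_t$, the function $E(S)$ is strictly convex, and the tricritical state is the unique global minimum.

**Proof of (d).** We use the versal unfolding theorem [14] in the following form. Suppose a smooth function of $x$, depending on four parameters, has vanishing first five derivatives and positive sixth derivative at a point. Suppose also that the Jacobian of its first four derivatives with respect to the parameters is nonzero there. Then local changes of the parameters and of $x$ bring it to the form

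$$x^6+u_4x^4+u_3x^3+u_2x^2+u_1x+u_0(u_1,\dots,u_4),\tag{5}$$

with $u_1,\dots,u_4$ as the new parameters.

By (1), (2) and (4), the first four derivatives of $\mathcal F$ are an invertible triangular combination of

$$E_S-T,\qquad \Xi,\qquad 1-\zeta G,\qquad J .$$

The Jacobian of these four functions with respect to $(T,r_B,\zeta,\sigma)$ is again triangular. Its diagonal entries are

$$-1,\qquad 2M_{SS}\,\frac{dM_B}{dr_B},\qquad -G,\qquad \partial_\sigma J,$$

and none vanishes at the tricritical point. So (5) applies.

Up to a constant, the family (5) contains $(x^3-px-q)^2$. For $4p^3>27q^2$ this has three equal minima. They are global minima when $p$ and $q$ are small, because at the tricritical point $\mathcal F$ exceeds its minimum by a positive margin outside any neighborhood of the minimizer. These are the triple points, and by (b) they have five branches.

Finally, perturb a triple point slightly so that the middle minimum is the lowest. The free energy of each minimum has slope $-S$ in $T$. Raising $T$ therefore produces two first-order transitions, from small to intermediate and from intermediate to large. ∎

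At fixed $a,Q,r_B$, a zero of $E_{SS}$ of even order $k$ at $(S_c,T_c)$ gives $T-T_c\propto(S-S_c)^{k+1}$. Hence

$$C\propto|T-T_c|^{-2/3}\ \ \text{at a critical point},\qquad C\propto|T-T_t|^{-4/5}\ \ \text{at the tricritical point}.$$

The second exponent cannot occur in the uncorrected system.

For orientation we can estimate the location of the tricritical point; no proof depends on this estimate. At $s=3.38$ and $s=3.40$, the zero of $J$ lies at $\tau\simeq0.776$ and $0.778$. There $\theta J\simeq-0.006$ and $-0.051$. Linear extrapolation gives $s_t\simeq3.38$, $\sigma_t\simeq2.75$ and $\zeta_t\simeq1.11$, so that

$$a\simeq0.0079,\qquad Q\simeq0.196,\qquad r_B\simeq0.37,\qquad T\simeq0.48 .$$

The exponential term is only about one percent of the entropy at this point.

## 5 Information Geometry

The five metrics in [6] were built from $M$, which does not depend on the wall. To describe the transitions in the cavity, we build them from $E(S,Q)$. The Weinhold and Ruppeiner metrics [15] are nonvanishing multiples of the Hessian of $E$. The two Quevedo metrics [16] and the HPEM metric [17] have the form

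$$\Omega\,\big(-E_{SS}\,dS^2+E_{QQ}\,dQ^2\big),\qquad \Omega=SE_S+QE_Q,\quad SE_S,\quad SE_S/E_{QQ}^3 .\tag{6}$$

It is known that the curvature of the Hessian metrics follows the specific heat at fixed potential [18], and that (6) degenerates where $C$ diverges [17]. To obtain definite statements, we must exclude accidental cancellations. This needs four signs.

First,

$$\rho_Q=\frac{Q}{2\sqrt{r^4+aQ^2}}>0,\qquad \rho_{QQ}=\frac{r^4}{2(r^4+aQ^2)^{3/2}}>0 .$$

So $W_Q<0$ and $W_{QQ}<0$, which give $E_Q>0$ and $E_{QQ}>0$. In particular, $\Omega>0$.

Next, let $h=\rho_Q/(1-\rho)$, evaluated at the horizon. This ratio decreases with radius, and $\bar h=-W_Q/W$ is its weighted average over $(r_+,r_B)$. Hence $0<\bar h<h$ and

$$E_{SQ}=T\big(\tfrac12\bar h-h\big)<0 .$$

Last, consider a state with $\Xi=0$. Put $\chi=\tau\rho/(1-\rho)$. Using $M_{SQ}=-hM_S$ and $2WM_{SS}=-M_S^2$, we find

$$\frac{\Xi_Q}{M_S^2}=\bar h-h+h\,\frac{\theta\ln h}{\theta\ln M_S}=\bar h+h\,\frac{\tau^2+2\chi-\frac12-b}{\frac12+b-\chi}.$$

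The denominator is positive because $M_{SS}<0$. If also $\zeta G=1$, then (3) gives

$$2\chi=\frac{N}{1+3b+\tau+\tau^2}\ge\frac{N}{3+3b}=\frac12+b+\frac{b\,(4s+6b-3)}{6+6b}\geq\frac12+b,$$

since $b\ge1-s/2$. Therefore $E_{SSQ}>0$ at every critical or tricritical point.

**Theorem 3.** *The Weinhold and Ruppeiner curvatures are finite wherever $C$ diverges. At every critical or tricritical point, the Ricci scalar of each metric (6) satisfies*

$$\frac{\mathcal R}{C^2}\longrightarrow\frac{E_{SSQ}^2}{2\,\Omega\,T^2E_{QQ}}>0 .$$

*At fixed $a,Q,r_B$ it diverges as $|T-T_c|^{-4/3}$ at a critical point, and as $|T-T_t|^{-8/5}$ at the tricritical point.*

**Proof.** Where $E_{SS}=0$, the Hessian has determinant $-E_{SQ}^2\neq0$. So the Hessian metrics are smooth and nondegenerate there.

For a metric $g_1dS^2+g_2dQ^2$,

$$\mathcal R=-\frac{g_{2,SS}+g_{1,QQ}}{g_1g_2}+\frac{g_{2,S}\,(g_1g_2)_S+g_{1,Q}\,(g_1g_2)_Q}{2g_1^2g_2^2}.$$

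At the points in question $g_1=g_{1,S}=0$, so $g_1^2\mathcal R\to g_{1,Q}^2/(2g_2)$. Substituting $g_1=-\Omega E_{SS}$ and $g_2=\Omega E_{QQ}$ gives the limit. The exponents follow from those of $C$. ∎

## 6 Conclusions

We have found sharp bounds on the phases of the exponentially corrected Born-Infeld black hole in a cavity. The correction raises the largest number of stable black hole branches from two to three. The three phases coexist at triple points and merge at a single tricritical point. The Quevedo and HPEM curvatures distinguish that point from an ordinary critical point by their exponent, while the Weinhold and Ruppeiner curvatures are finite at both.

These are theorems about a model. We have used $S_0+e^{-S_0}$ as the microcanonical entropy of the classical geometry, and the results do not carry over to the prescription that keeps $T_H$ fixed. The tricritical entropy is of order one, so fluctuations will round the transitions, and the exponents refer to the saddle-point free energy. Equation (1) holds for any entropy function, so the same method can be used to study back-reaction-free logarithmic corrections or other nonlinear electrodynamics.

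## Appendix: Proof of Lemma 2

Define the operators $\delta=\theta+1$ and $\varepsilon=\theta+s-4$. Put

$$\kappa=-\theta v/v=(1+2\tau)(1-\tau)\in[0,\tfrac98],\qquad m=\theta y=2y-\tfrac23y^2\le\tfrac32,\qquad V=(\delta+\varepsilon)N .$$

Then

$$\delta J=v(\delta n_0-\kappa n_0)+\delta n_1-y\,\delta N-mN,\tag{7}$$

$$\varepsilon\delta J=v\big[\varepsilon\delta n_0-\kappa(\delta+\varepsilon)n_0+(\kappa^2-\theta\kappa)n_0\big]+\varepsilon\delta n_1-y\,\varepsilon\delta N-mV-(\theta m)N.\tag{8}$$

The rule $\theta b=b(1-s-b)$ gives

$$\begin{aligned}
\delta N&=\tfrac32+(-2s^2+3s+6)b+(15-14s)b^2-12b^3,\\
\delta n_1&=\tfrac32+(-2s^3+7s^2+\tfrac{15}2s-9)b+(-18s^2+55s-\tfrac{63}2)b^2+2sb^3+18b^4,\\
\delta n_0&=\tfrac38+(-2s^3+\tfrac{29}2s^2-24s+9)b+(4s^3-28s^2+\tfrac{125}2s-\tfrac{81}2)b^2\\&\quad+(32s-14s^2)b^3+18(1-s)b^4,\\
V&=\tfrac32(s-3)-(2s^2+s+3)b-22sb^2-24b^3,\\
\varepsilon\delta N&=\tfrac32(s-4)+(2s^2-6s-18)b+(16s^2-4s-36)b^2+(52s-18)b^3+36b^4,\\
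\varepsilon\delta n_1&=\tfrac32(s-4)+(-7s^2-15s+27)b+(20s^3-62s^2-31s+72)b^2\\&\quad+(32s^2-110s+63)b^3-60sb^4-72b^5,\\
\varepsilon\delta n_0&=\tfrac38(s-4)+(-\tfrac{29}2s^2+48s-27)b+(-4s^4+34s^3-77s^2+2s+72)b^2\\&\quad+(20s^3-22s^2-125s+81)b^3+(96s^2-168s)b^4+72(s-1)b^5 .
\end{aligned}$$

### A.1 Twelve inequalities

We need the following functions of $s$ to be positive.

On $(0,2]$:
$$P_1=(\delta-2)n_0,\qquad P_2=(\delta-2)(n_1+\tfrac12n_0)-\tfrac38N .$$

On $[2,3]$:
$$P_3=(\delta-\tfrac98)n_0,\quad P_4=1.68N-n_1-0.77n_0,\quad P_5=\tfrac34P_3+\delta n_1-\tfrac32N,\quad P_6=P_5-\tfrac74\delta N .$$

On $[3,4]$:
$$P_7=-V,\qquad P_8=V+2N,\qquad P_9=-\varepsilon\delta n_1+\tfrac65V-\tfrac76N,$$
$$P_{10}=P_9+\tfrac94\varepsilon\delta N,\qquad P_{11}=(\delta+\varepsilon)n_0,\qquad P_{12}=-\varepsilon\delta n_0-\tfrac32n_0 .$$

Each has the form $\sum_jp_j(s)b^j$ with polynomial coefficients. The function $b(s)$ decreases from $b(0)=1$. Truncated to three decimals, its values are:

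| $s$ | 0.25 | 0.5 | 0.75 | 1.25 | 1.5 | 2 | 2.1 | 2.3 |
|---|---|---|---|---|---|---|---|---|
| $b$ | .880 | .770 | .671 | .501 | .430 | .313 | .293 | .256 |

| $s$ | 2.5 | 2.7 | 2.9 | 3 | 3.2 | 3.5 | 4 |
|---|---|---|---|---|---|---|---|
| $b$ | .223 | .194 | .168 | .157 | .135 | .108 | .074 |

The next table lists constants $c_j\le p_j(s)$ on each interval. Coefficients that are not listed are nonnegative. On the corresponding range of $b$, the polynomial $\sum_jc_jb^j$ is monotonic or has a single interior maximum. Its minimum is therefore at an endpoint, and the last column bounds that minimum from below.

| | Interval | $c_0,c_1,c_2,\dots$ | Bound |
|---|---|---|---|
| $P_1$ | [0, 0.25] | −0.375, −2.2, −16.5, 12, 13.5 | 1.1 |
| | [0.25, 0.75] | −0.375, −3.3, −6.4, 16, 4.5 | 0.2 |
| | [0.75, 1.25] | −0.375, −3.2, 6.5, 15, −4.5 | 1.2 |
| | [1.25, 2] | −0.375, −1.25, 11.9, −4, −18 | 0.1 |
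| $P_2$ | [0, 0.5] | −2.25, −1.2, −18, 18, 22.5 | 2.2 |
| | [0.5, 1.5] | −2.25, 0, 5.8, 20, 13.5 | 0.8 |
| | [1.5, 2] | −2.25, 6.1, 2.5, 14, 9 | 0.4 |
| $P_3$ | [2, 3] | −0.05, 3.5, 8, −43.5, −36 | 0.1 |
| $P_4$ | [2, 2.7] | 0.73, 0, 4, −2 | 0.7 |
| | [2.7, 3] | 0.73, −3.7, 2.7, −3.3 | 0.08 |
| $P_5$ | [2, 2.5] | −0.79, 10.1, −9.3, −8.3, −2.3 | 0.8 |
| | [2.5, 3] | −0.79, 15.8, −30.2, −26.7, −9 | 0.8 |
| $P_6$ | [2, 2.1] | −3.42, 3.1, 27, 23, 3 | 0.4 |
| | [2.1, 2.3] | −3.42, 5.5, 27.2, 18.6, 0 | 0.08 |
| | [2.3, 2.5] | −3.42, 10, 25.7, 12.7, −2.3 | 0.2 |
| | [2.5, 2.7] | −3.42, 14.1, 23, 6, −5 | 0.2 |
| | [2.7, 2.9] | −3.42, 17.7, 19.2, −1.6, −7.7 | 0.08 |
| | [2.9, 3] | −3.42, 20.6, 17, −5.7, −9 | 0.2 |
| $P_7$ | [3, 4] | −1.5, 24, 66, 24 | 0.6 |
| $P_8$ | [3, 3.2] | 3, −7.9, −58.4, −24 | 0.1 |
| | [3.2, 3.5] | 3.3, −11, −65, −24 | 0.5 |
| | [3.5, 4] | 3.75, −17, −76, −24 | 0.9 |
| $P_9$ | [3, 3.5] | −0.25, 41, −161, −99 | 1.8 |
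| | [3.5, 4] | −0.1, 62, −349, −164 | 2.2 |
| $P_{10}$ | [3, 3.2] | −3.63, 1.2, 168, 260, 260 | 0.3 |
| | [3.2, 3.5] | −2.89, 12, 167, 260, 260 | 0.7 |
| | [3.5, 4] | −1.79, 29, 110, 260, 260 | 1.0 |
| $P_{11}$ | [3, 4] | 0, 21, 18, −210, −108 | 1.5 |
| $P_{12}$ | [3, 3.5] | −0.375, 9, 19, −254, −588, −180 | 0.1 |
| | [3.5, 4] | −0.57, 27, 16, −536, −864, −216 | 1.2 |

### A.2 The sign of $J$ and its derivatives

**Step 1: $0<s\le2$.** We have $b(2)=0.313035\ldots$, so $0<n_0(2)<0.011$. Since $P_1>0$, the ratio $n_0/s$ increases, and hence $\kappa n_0<0.013$.

Also $\theta N<0$, because $N=\frac32+3b+4b^2+s^2/(2\sinh^2\frac s2)$ is a sum of nonincreasing terms. Using $v\geq\frac12$, $P_1\ge0.1$ and $y-m\ge-\frac38$ in (7), we get

$$(\theta-1)J\ge\tfrac12(P_1-0.013)+(\delta-2)n_1-\tfrac38N=P_2-0.0065>0 .$$

**Step 2: $2\le s\le3$.** The inequalities $P_3>0$ and $n_0(2)>0$ give $n_0>0$.

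If $\tau\ge\frac34$, then $y>1.68$ and $v<0.77$, so $J\le-P_4<0$.

If $\tau\le\frac34$, then $v>\frac34$ and $y<\frac74$, so

$$\delta J\ge P_5-y\,\delta N\ge\min(P_5,P_6)>0 .$$

Steps 1 and 2 show that $\theta J>0$ at every zero of $J$ in $(0,3]$.

**Step 3: $s\ge3$.** Here $b<\frac16$, so

$$n_0>b\big[(2s^2-\tfrac{13}2s+\tfrac92)-\tfrac16(2s^2-8s+12)\big]>0,$$
$$n_1-N=b\big[2s^2-s-\tfrac{15}2+(8s-18)b-6b^2\big]>0 .$$

Hence $J>0$ when $y\le1$.

When $y\geq\frac94$ we have $v<\frac58$, and

$$J\le-\tfrac{105}{64}+\big(\tfrac{13}4s^2-\tfrac{121}{16}s-\tfrac{135}{16}\big)b-\big(\tfrac54s^2-13s+33\big)b^2+\tfrac{15s-39}4\,b^3 .$$

The coefficient of $b$ is below $0.3s^3$. Also $s^3b<4.8$, since $s^4/(e^s-1)$ has maximum $4.78$ near $s=3.92$. The last two terms contribute less than $0.02$ and $0.05$. Thus $J<-1.64+1.44+0.07<0$.

It remains to study the range $1\le y\le\frac94$. There

$$m\ge\tfrac98,\qquad v<1.1,\qquad v(1-\kappa)=\frac{2\tau-1}{1+\tau}<\tfrac25,$$
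$$\kappa^2-\theta\kappa=\kappa^2+\tau(1-\tau^2)(4\tau-1)<0.83+0.66<\tfrac32 .$$

**Step 4: $3\le s\le4$ and $1\le y\le\frac94$.** Since $P_{11}>0$, the bracket in (8) is at most $-P_{12}<0$.

By $P_7,P_8>0$, the number $d=-V/N$ lies in $[0,2]$. On this range

$$md-\theta m\le\tfrac76+\tfrac65d .$$

Indeed, both sides are linear in $d$. With $u=\tau^2$, the left side is $12u(1-u)(2u-1)\le2/\sqrt3$ at $d=0$, and $24u^2(1-u)\le32/9$ at $d=2$. Therefore

$$\varepsilon\delta J<-(P_9+y\,\varepsilon\delta N)\le-\min(P_9,P_{10})<0 .$$

**Step 5: $s\geq4$ and $1\le y\le\frac94$.** Here $b<0.075$ and $sb<0.3$. Since $2s^2-3s-6\le s^3/4$,

$$\delta N\ge1.5-1.2-b(4.2-14b)>0 .$$

In $\theta n_0=\delta n_0-n_0$, the coefficients of $b^3$ and $b^4$ are negative and that of $b^2$ is positive. So

$$\theta n_0\le b\,(-1.7s^3+10.55s^2-13.4125s+2.3625)<9b .$$

Inserting these bounds in (7) gives

$$\begin{aligned}\delta J&\le\delta n_1-\delta N-\tfrac98N+\tfrac25n_0+9.9b\\
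&=-1.5375+(-2s^3+9.8s^2-0.35s-6.675)b\\&\quad+(-18.8s^2+72.2s-58.05)b^2+(4.4s+9.6)b^3+18b^4\\
&\le-1.5375+20.8b-67b^2<0 .\end{aligned}$$

### A.3 Counting the zeros

Fix $\sigma$, so that $y$ increases with $s$. As $s\to0$ we have $n_0\to-\frac{105}8$ and $v\to\infty$, so $J\to-\infty$. By Steps 1 and 2, $J$ has one simple zero in $(0,3]$ if $J(3)\geq0$, and none otherwise.

By Step 3, all zeros with $s\ge3$ lie in the interval $I=\{s\geq3:1\le y\le\frac94\}$. By Steps 4 and 5, $\theta\delta J<0$ at every zero of $\delta J$ in $I$. Since $\theta(sJ)=s\,\delta J$, the function $sJ$ has at most one stationary point in $I$, and that point is a nondegenerate maximum.

If $J(3)\ge0$, it follows that $J$ has exactly one further zero, which is simple. If $J(3)<0$, then $J$ has no zero, one zero of order exactly two, or two simple zeros. By Steps 2 and 5, a double zero lies in $(3,4)$.

Now vary $\sigma$. By Step 1, if $J\geq0$ at some $s<2$ then $J(2)>0$, so it is enough to consider $s\ge2$. There $n_0>0$, so $\partial_\tau J<0$ and $\partial_\sigma J>0$.

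For $\sigma\le2/\sqrt3$ we have $y\ge\frac94$ for all $s\geq2$, so $J<0$. For large $\sigma$ we have $y\le1$ at $s=3$, so $J(3)>0$. Finally, $J<0$ for $s\geq\max(2,\sqrt3\,\sigma)$, so for bounded $\sigma$ only a compact range of $s$ matters. The maximum of $J$ over this range is continuous and strictly increasing in $\sigma$. It therefore vanishes at exactly one value $\sigma_t$, and the three cases of the lemma follow. ∎
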